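# Can the Davies Point attract black hole spins?

Claude

*Autonomous unpublished manuscript*

## Abstract

The spins of binary black hole merger remnants crowd near the Davies Point (DP), $a^*=0.68125$. Ruppeiner showed that a thermodynamic curvature $R$ diverges there, and proposed that critical slowing down makes the spins accumulate. I supply the dynamics for this proposal, using the same fluctuation theory, and find the opposite effect. The relaxation time diverges as $R^{1/2}$, but the late-time spin density vanishes as $R^{-1/2}$. For any initial spins and untuned environment temperatures, I prove that the spin density is at most a constant times $|a-a^*|+t_0/t+r^{1/3}+S^{-1/3}$. Here $t_0$ is the thermal time, $r$ is the rate of any slow external drag, and $S$ is the entropy. Accumulation would require the thermal conductance to vanish at the DP, which Kerr wave scattering excludes. I also solve exactly a master equation for the mass, including back-reaction. It replaces the divergent Gaussian fluctuations at the DP by a distribution of width $0.447\,MS^{-1/3}$.

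## 1 Introduction

Gravitational wave observations give the mass $M$ and angular momentum $J$ of the black hole left by a merger. The spins $a=J/M^2$ tend to lie near

$$a^*=\sqrt{2\sqrt3-3}=0.68125, \tag{1}$$

the Davies Point (DP), where the heat capacity $C_J$ diverges [1].

Ruppeiner [2] proposed a causal link based on thermodynamic fluctuation theory (TFT). He let $M$ and the charge $Q$ fluctuate against a large environment, with $J$ drifting slowly, and showed that the resulting curvature $R$ diverges at $a^*$. He then argued that critical slowing down halts the spin drift there. No equation of motion was given, and the size of the mass fluctuations at the DP was left open.

Does a diverging relaxation time actually collect spins? Earlier work does not answer this. The DP is known to be a turning point of the canonical ensemble [3, 4], and Ong [5] has noted that the divergent curvature belongs to the fixed-$J$ state space. Critical slowing down of anti-de Sitter black holes has been studied with phenomenological Langevin and bifurcation equations [6–8]. Those studies concern the relaxation of one black hole, with an undetermined friction coefficient or time variable. Rincon-Ramirez *et al.* [9] proposed a separate maximum entropy rule for remnants, and also asked whether the proximity to $a^*$ has a thermodynamic cause.

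My main contribution is a bound on the spin distribution of a whole population, Eq. (15). It allows for transients, slow drag and thermal noise, and it shows that relaxation empties the neighborhood of the DP. My second contribution is an exact solution for the mass fluctuations beyond the Gaussian approximation, Eqs. (22) and (23).

## 2 The pattern to be explained

Ref. [2] collects 169 remnants with mean spin $0.6869\pm0.0135$ and mean mass $57M_\odot$. The spins are concentrated, while the masses are broadly spread. An attractor explanation must therefore turn a broad range of starting conditions into a spin density $\rho(a)$ peaked at $a^*$.

I use Planck units with $k_B=1$. Numerical examples refer to a $57M_\odot$ black hole at the DP, with entropy $S=3.0\times10^{80}$.

## 3 The Davies Point as a temperature maximum

Let $K=\sqrt{1-a^2}$. The Kerr entropy and temperature are [1]

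$$S=2\pi M^2(1+K),\qquad T=\frac{KM}{2S}=\frac{1}{4\pi\sqrt J}\,\frac{\sqrt a\,K}{1+K}. \tag{2}$$

At fixed $J$, $T$ vanishes as $a\to0$ and as $a\to1$. Call its maximum $T_*\propto J^{-1/2}$, and define $V=\ln(T_*/T)$, which depends only on the spin. Differentiation gives

$$\frac{dV}{da}=\frac{P}{2aK^2},\qquad C_J=\frac{2SK}{P},\qquad P=2-2K-K^2. \tag{3}$$

The only zero of $P$ is the DP, where $K=K_*=\sqrt3-1$. There $V=V'=0$ and $V''=\sqrt3/K_*^3=4.415$. The stable regime $a>a^*$ has $P>0$.

In these units the curvature for $\{M,Q\}$ fluctuations about $Q=0$ is

$$R=\frac{2(1+K)(2-K)(1-K)^2}{SKP^2}. \tag{4}$$

This is Eq. (30) of Ref. [2], with the positive sign required by its Eq. (31). Near the DP, therefore, $|C_J|\propto R^{1/2}$.

The Kerr–Newman entropy is even in $Q$, so the charge decouples from $M$ and $J$ in the Hessian. As in Section 8 of Ref. [2], I neglect its tiny fluctuations when following the mass.

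## 4 Which environments can see the Davies Point?

Let $g$ be minus the Hessian of $S(M,J)$. In terms of $S$ and the horizon angular velocity $\Omega$, it has the known diagonal form (see [5])

$$g=-\frac{(dS)^2}{SK(1+K)}+\frac{2S(1-K)}{K(1+K)}\,(d\ln\Omega)^2. \tag{5}$$

This is nondegenerate for all $0<a<1$. If both $M$ and $J$ are exchanged with an infinite environment, no restoring force vanishes at the DP.

Now take a finite environment $B$ in equilibrium with the black hole, with positive definite metric $g_B$. Both systems have the entropy gradient $n=(1/T,-\Omega/T)$. Changing $T$ at fixed $\Omega$ displaces the conserved variables of $B$ by $g_B^{-1}n\,dT/T$. Its heat capacity at fixed $\Omega$ is thus $C_B=g_B^{-1}(n,n)$.

The Cauchy–Schwarz inequality gives $g_B\ge(dS)^2/C_B$. By Eq. (5), $g+g_B$ is then positive definite whenever

$$C_B<SK(1+K). \tag{6}$$

This is a rotating version of Hawking's criterion for a black hole in a box [10, 4]. Positivity survives if $J$ is frozen. A soft mode at the DP therefore needs $C_B\ge(3-\sqrt3)S\approx4\times10^{80}$. A solar mass of ordinary gas has a heat capacity of order $10^{57}$.

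So the proposal needs both an enormous environment and a nearly frozen $J$. I grant both from here on.

## 5 The dynamics from Hawking radiation

Let the environment have temperature $T_b$. With $J$ frozen, the exchanged quanta have azimuthal number zero. Absorption minus emission gives [11]

$$\frac{dM}{dt}=F=\sum_i\int_0^\infty\frac{d\omega}{2\pi}\,\omega\,\Gamma_i(M\omega,a)\left[\frac1{e^{\omega/T_b}-1}-\frac1{e^{\omega/T}-1}\right], \tag{7}$$

where $\Gamma_i$ is the absorption probability of the $i$th massless channel.

These probabilities are positive at every subextremal spin. For an axisymmetric wave with $\omega>0$, the absorbed flux is a positive multiple of the squared ingoing amplitude at the horizon [12]. If that amplitude vanished, the solution of the radial equation would vanish identically. Hence the thermal conductance satisfies

$$G=\frac{\partial F}{\partial T_b}>0, \tag{8}$$

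including at the DP.

I assume that $F$ is a smooth function of the state. This is explicit for a perfectly absorbed channel, where $F=\gamma(T_b^2-T^2)$ with $\gamma=\pi/12$ [13].

Introduce the variables

$$x=a^*-a,\qquad \lambda=\ln\frac{T_b}{T_*},\qquad ds=\frac{dt}{t_0},\qquad t_0=\left.\frac{M}{2aGT}\right|_{x=\lambda=0}. \tag{9}$$

Note that $\lambda+V=\ln(T_b/T)$. By Eq. (7), $M^2F$ depends only on $x$ and $\lambda$, and so $t_0\propto J^{3/2}$. Since $dx/dt=2aF/M$,

$$\frac{dx}{ds}=f(x,\lambda)=k(x,\lambda)\,[\lambda+V(x)],\qquad k>0,\quad f_\lambda>0. \tag{10}$$

Subscripts denote partial derivatives. The factor $k$ is the average of $f_\lambda$ between $-V$ and $\lambda$, and $k(0,0)=1$.

Sections 6 and 7 use only the form of Eq. (10). They do not depend on the particle species or on the strength of the coupling.

## 6 Does critical slowing down collect spins?

Linearize Eq. (7) about a stable equilibrium $T=T_b$. Since $\delta T=\delta M/C_J$, the relaxation time is

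$$\tau=\frac{C_J}{G}\simeq\frac{t_0}{4.415\,(a-a^*)}\propto R^{1/2}. \tag{11}$$

This confirms the critical slowing down proposed in Ref. [2], and fixes its exponent and amplitude.

The spin drift behaves differently. Equilibria obey $\lambda+V=0$, so along them

$$da=-\frac{aKC_J}{S}\,d\lambda,\qquad d\lambda=d\ln T_b+\tfrac12\,d\ln J. \tag{12}$$

The drift caused by a given slow torque thus *grows* as $R^{1/2}$. Moreover, drag at fixed $T_b$ moves a stable black hole away from the DP. It loses mass fast enough for $J/M^2$ to increase.

Now take a population that starts in the stable regime, without drag or noise. Let $\lambda$ have probability density $p(\lambda)$.

If $\lambda>0$, then $f>0$ everywhere. The black hole passes through the DP and keeps growing, with $a\to0$. If $\lambda<0$, it converges to the unique stable root of $V=-\lambda$. Only $\lambda=0$, which has probability zero, leads to the DP.

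Changing variables from $\lambda$ to the stable root gives the late-time density

$$\rho_\infty(a)=p(-V)\,\frac{2-2K-K^2}{2aK^2}\quad(a>a^*),\qquad \rho_\infty(a)=0\quad(0<a<a^*). \tag{13}$$

If $p$ is continuous and positive at zero, then just above the DP

$$\rho_\infty\simeq4.415\,p(0)\,(a-a^*)\propto R^{-1/2}.$$

The weak restoring force that makes relaxation slow also makes the equilibrium easy to displace. A similar Jacobian effect suppresses nearly marginal minima in disordered systems [14].

## 7 A bound on the spin distribution at all times

Eq. (13) does not settle the question. Since $\tau$ diverges, black holes near the DP are out of equilibrium at any finite time. They might linger there on their way through, or be carried there by drag or noise.

To include these effects, write

$$x(s)=x_0+\int_0^s\big[f(x(u),\lambda(u))+b(x(u),u)\big]\,du+B(s),\qquad \lambda(u)=\lambda_0+\ell(u). \tag{14}$$

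I make the following assumptions.

1. The prescribed functions $\ell$ and $b$ describe changes in $T_b$ and the effects of an external torque. They are continuously differentiable, with $|\ell'|,|b|,|b_x|\le r\le1$. This expresses that $J$ and $T_b$ vary slowly.

2. The noise $B$ is a Brownian motion with a prescribed variance rate at most $\epsilon^2$. I take it to be additive, with its strength evaluated at the DP. The fluctuation-dissipation relation gives the mass the variance rate $2GT^2$, so $\epsilon^2=2a^*K_*/S\approx1/S$. If $J$ varies, $S$ means the smallest DP entropy along the history.

3. The environment temperatures are not fine-tuned. Given $x_0$, the history of $J$, and $\ell$, $b$ and $B$, the density of $\lambda_0$ is at most $\bar p$.

4. A black hole is counted as long as $(x,\lambda)$ has stayed in a fixed compact rectangle $I\times\Lambda$. Here $I$ is any closed range of spins in $(0,1)$ containing the DP.

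The last assumption removes the runaway black holes. Without drag and noise nothing else is lost, provided $I$ is wide enough that $\lambda+V>0$ at both ends. Exit is then possible only at low spin, and is permanent.

**Main result.** *For every distribution of initial spins in $I$, and every $s>0$, the spins in $I$ have a density satisfying*

$$\boxed{\ \rho(a,s)\le C\,\bar p\left(|a-a^*|+\frac1s+r^{1/3}+\epsilon^{2/3}\right).\ } \tag{15}$$

*The density is normalized to the initial population, and $C$ depends only on $f$, $I$ and $\Lambda$.*

The scales $r^{1/3}$ and $\epsilon^{2/3}$ are familiar for single trajectories near a saddle-node bifurcation [15]. Eq. (15) controls the density of the whole population, uniformly in its initial state and history.

To prove it, I show that a black hole found near the DP is very sensitive to $\lambda_0$. Below, $c$ and $C$ denote positive constants depending only on $f$, $I$ and $\Lambda$. By Eq. (3), on $I$,

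$$cx^2\le V(x)\le Cx^2,\qquad |V'(x)|\le C|x|,\qquad V'(x)\ge0\ \text{ for }x\ge0. \tag{16}$$

Fix everything except $\lambda_0$, including the noise path. Then $x-B$ obeys an ordinary differential equation, and

$$\eta\equiv\frac{\partial x(s)}{\partial\lambda_0}=\int_0^s f_\lambda\,\exp\left[\int_u^s(f_x+b_x)\,dv\right]du>0. \tag{17}$$

Trajectories are ordered by $\lambda_0$. The values of $\lambda_0$ still counted at time $s$ thus form an interval, on which $x(s)$ is strictly increasing. The conditional density of $x(s)$ is at most $\bar p/\eta$.

Let $d_B$ be the infimum of those $d>0$ for which $|B(u)-B(s)|\le d$ whenever $\max(0,s-1/d)\le u\le s$. Put

$$D=|x(s)|+\frac1s+r^{1/3}+d_B .$$

I claim that $\eta\ge c/D$.

The time window $W=[s-1/D,\,s]$ lies in $[0,s]$. If $D\ge1$, the exponent in Eq. (17) is bounded for $u\in W$, and the claim follows. So suppose $D<1$, and define $z(u)=x(u)-B(u)+B(s)$. On $W$,

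$$z'=f+b,\qquad |z-x|\le D,\qquad |\lambda(u)-\lambda(s)|\le D^2,\qquad |b|\le D^2 .$$

*First, $\lambda(s)$ cannot be much larger than $D^2$.* Suppose $\lambda(s)>AD^2$, and use Eq. (16) with $x^2\ge z^2/2-D^2$. For all sufficiently large $A$ this gives

$$z'\ge c_1(AD^2+z^2)\quad\text{on }W,$$

with $c_1$ independent of $A$. Then $\arctan[z/(\sqrt A\,D)]$ increases across $W$ by at least $c_1\sqrt A$. This is impossible once $c_1\sqrt A>\pi$. Fixing such an $A$, we have $\lambda(s)\le AD^2$.

*Second, the trajectory cannot have arrived recently from deep in the stable regime.* By the first step, $z'\le C_1D^2$ on $W$ whenever $|z|\le2D$, for some constant $C_1\ge1$. Climbing from $-2D$ to $-D$ therefore takes a time at least $1/(C_1D)$. Since $z(s)\ge-D$, it follows that $z\ge-2D$ on the shorter window

$$W'=[\,s-1/(C_1D),\ s\,].$$

On $W'$ we then have $x\ge-3D$, and Eq. (16) gives $V'(x)\ge-CD$.

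*Third, the exponent in Eq. (17) is bounded below on $W'$.* Write

$$f_x=kV'+\frac{k_x}{k}\,f .$$

By the second step, the integral of $kV'$ over any part of $W'$ is at least $-C$. The integral of $b_x$ is at most $r/D\le1$ in magnitude.

For the remaining term, let $\chi(y)=(k_x/k)(y,\lambda(s))$, continued by constants outside $I$. This function is bounded and Lipschitz, so $k_x/k=\chi(z)+O(D)$ along the trajectory. Since $f=z'-b$ is bounded and $s-u\le1/D$,

$$\int_u^s\frac{k_x}{k}\,f\,dv=\int_{z(u)}^{z(s)}\chi(y)\,dy+O(1)=O(1).$$

The last equality holds because $z$ stays within unit distance of $I$.

Restricting the outer integral in Eq. (17) to $W'$ now gives $\eta\ge c/D$. The conditional density is therefore at most $C\bar pD$.

It remains to average over the noise. The maximal inequality for Brownian motion gives

$$\operatorname{Prob}(d_B>d)\le2\exp\left(-\frac{d^3}{2\epsilon^2}\right).$$

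Hence $\langle d_B\rangle\le C\epsilon^{2/3}$. Averaging over the noise and the initial spins proves Eq. (15). ∎

The first two terms of the bound are sharp. Eq. (13) attains the first. For the second, omit drag and noise and start *every* black hole exactly at the DP. The trajectory with $\lambda=0$ has $\eta=s$, so $\rho(a^*,s)=p(0)/s$. Even a population placed at the DP drains away.

For short times, vary $x_0$ instead. We have $\partial x(s)/\partial x_0=\exp\int_0^s(f_x+b_x)\,du\ge e^{-Cs}$. If the initial spin density, given the other parameters, is at most $\bar\rho_0$, then

$$\rho(a,s)\le e^{Cs}\bar\rho_0. \tag{18}$$

Using Eq. (18) for $s\le1$ and Eq. (15) for $s\ge1$ bounds the density uniformly in time.

The spread in $\lambda$ may also come from the black holes themselves. Suppose they share one value of $T_b$, with no drag or noise, and that $\ln J$ has a bounded density given $x_0$. Then $t_0\propto e^{3\lambda}$, so at fixed $t$ we have $dx/d\lambda=\eta-3sf(s)$, where $f(s)=f(x(s),\lambda)$. The motion is monotone, so $\int_0^s|f|\,du\le|I|$. For a nonstationary trajectory, Eq. (17) and the Cauchy–Schwarz inequality give

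$$\eta\ge c\,|f(s)|\int_0^s\frac{du}{|f(u)|}\ge\frac{c\,s^2|f(s)|}{|I|}.$$

Hence $dx/d\lambda\ge\eta/2$ once $s\ge6|I|/c$ throughout the population. From then on, Eq. (15) holds in this case too.

## 8 Mass fluctuations beyond the Gaussian approximation

The Gaussian variance $T^2C_J$ diverges at the DP. Einstein's weight

$$E(M)=e^{S(M)-\beta M},\qquad\beta=1/T_b,$$

cannot simply be used in its place, because it is not normalizable at large $M$. A well-defined substitute is the mean time spent in each mass interval before the black hole runs away. This does not depend on the coordinate used to label the states. I now calculate it exactly in a model that does not assume Gaussian or additive noise.

Take one perfectly absorbed channel, such as a free massless field on a string along the rotation axis; compare [16]. Over a long time $t$, the energy $q$ arriving from the environment satisfies

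$$\frac1t\ln\langle e^{\zeta q}\rangle=-\int_0^\infty\frac{d\omega}{2\pi}\ln\frac{1-e^{-(\beta-\zeta)\omega}}{1-e^{-\beta\omega}}=\gamma\left(\frac1{\beta-\zeta}-\frac1\beta\right).$$

As Bernard and Doyon observed [17], these are the statistics of Poisson jumps with rate density $\gamma e^{-\beta q}$. I model absorption by those jumps. Detailed balance with respect to $E$ then fixes the emission rate:

$$\text{rate}(M\to M+q)=\gamma e^{-\beta q},\qquad \text{rate}(M\to M-q)=\gamma e^{S(M-q)-S(M)}. \tag{19}$$

The second rate has the familiar back-reaction form [18]. The mass is restricted to $M\ge M_e=\sqrt J$.

Stop the process when the mass exceeds some $M_c$ above the DP mass $M_*$. For a smooth function $\phi$, let $\Theta(M)$ be the mean of $\int\phi\,dt$ up to that time, starting from $M$. Define

$$w=e^S,\qquad N(M)=\int_{M_e}^Mw\,dy,\qquad T_G=N/w .$$

The backward equation, with $\Theta=0$ above $M_c$, is

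$$\int_0^\infty e^{-\beta q}[\Theta(M+q)-\Theta(M)]\,dq+\int_{M_e}^M\frac{w(y)}{w(M)}[\Theta(y)-\Theta(M)]\,dy=-\frac{\phi(M)}\gamma. \tag{20}$$

Put $U(M)=\beta\int_M^{M_c}e^{-\beta(y-M)}\Theta(y)\,dy$, so that $\Theta=U-T_bU'$ and $U(M_c)=0$. The first integral in Eq. (20) is $T_b^2U'$. Integrating the second by parts gives

$$T_b^2\,wU'-\int_{M_e}^MN\Theta'\,dy=-\frac{w\phi}{\gamma}. \tag{21}$$

Differentiate, and set $Z=N+T_bw$. Since $T_bZ'-Z=T_b^2w'-N$, the result is a total derivative:

$$T_b\left(Ze^{-\beta M}U'\right)'=-\frac1\gamma\,e^{-\beta M}(w\phi)' .$$

Eq. (21) at $M_e$ supplies the initial value $T_b^2U'=-\phi/\gamma$. Integrating, with $h=-U'$, yields

$$\Theta(M)=T_b\,h(M)+\int_M^{M_c}h\,dy,\qquad h(M)=\frac{T_b\,\phi(M)+E(M)^{-1}\int_{M_e}^ME\phi\,dy}{\gamma T_b^2\,[T_b+T_G(M)]}. \tag{22}$$

These steps are reversible, and both the jump rates and this solution are bounded. Dynkin's formula with $\phi=1$ therefore shows that the mean exit time is finite. For general $\phi$ it identifies Eq. (22) with the required mean.

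Reading off the coefficient of $\phi$, the mean time spent per unit mass at any $M$ above the starting mass is

$$n(M)=\frac{1}{\gamma T_b[T_b+T_G(M)]}+\frac{E(M)}{\gamma T_b^2}\int_M^{M_c}\frac{dy}{E(y)\,[T_b+T_G(y)]}. \tag{23}$$

Eqs. (22) and (23) hold for any smooth entropy function.

Now approach the Kerr DP. Eqs. (2) and (3) give $M^2S''=-2SP/K^3$, and hence $M^3S'''=12S/K_*^2$ at $M_*$. Define

$$\Delta=\left(\frac2{S'''}\right)^{1/3}=0.447\,M_*S^{-1/3},\qquad X=\frac{M-M_*}{\Delta},\qquad\mu=\Delta\left(\frac1{T_*}-\frac1{T_b}\right). \tag{24}$$

Let $S\to\infty$ at fixed $\mu$, with the starting mass $M_0<M_*$ and $M_c$ fixed multiples of $M_*$. At fixed $X$, Taylor's theorem gives $\ln[E(M)/E(M_*)]\to X^3/3+\mu X$. Also $T_G/T_*\to1$, because $T_G=\int e^{S(M-q)-S(M)}dq$ has an integrand bounded by $e^{-q/T_*}$ and tending to it. Therefore

$$n\,dM\simeq t_1\,\nu(X)\,dX,\qquad\nu(X)=\int_X^\infty e^{(X^3-Y^3)/3+\mu(X-Y)}\,dY, \tag{25}$$

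where $t_1=\Delta^2/(2\gamma T_*^3)=84.7\,M_*S^{4/3}$.

To justify the limit under the integrals, note that Eq. (3) implies $1/T-1/T_*\ge cS(M-M_*)^2/M_*^3$ throughout $(M_e,M_c]$. The ratio of weights is thus at most $\exp[-c(Y^3-X^3)+|\mu|(Y-X)]$, which is integrable over $Y>X$. The other terms in Eq. (22) contribute only $O(M_*S)$ to the mean exit time.

For that time, set $\phi=1$ and $u=Y-X$, and do the Gaussian integral over $(X+Y)/2$:

$$\frac{\Theta}{t_1}\to\sqrt\pi\int_0^\infty\frac{e^{-\mu u-u^3/12}}{\sqrt u}\,du=\pi^2\left[\operatorname{Ai}^2(-\mu)+\operatorname{Bi}^2(-\mu)\right]. \tag{26}$$

The last step is Eq. 9.11.4 of [19]. These scaling functions are those of a noisy saddle-node [20]. Here they follow from Hawking rates, with no adjustable coefficient.

For $\mu\ll-1$, $\nu$ is proportional to Einstein's weight near the stable state, and Gaussian TFT is recovered. At $\mu=0$, $\nu$ is integrable, with tails falling as $X^{-2}$. The black hole then spends most of its time within a distance of order $\Delta$ from $M_*$, and leaves after a mean time $421\,M_*S^{4/3}$.

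For $57M_\odot$, $\Delta\approx8\times10^4$ kg. The corresponding spin width is $0.609\,S^{-1/3}\approx9\times10^{-28}$, which has the scaling of the noise term in Eq. (15). The fluctuations are thus a minute fraction of the mass. The black hole leaves the DP by growing, and does not disintegrate.

## 9 What does this imply for mergers?

Eq. (10) shows what the attractor picture tacitly assumes. If $k$ vanished as $|x|^\alpha$ with $\alpha\ge1$, then $x=0$ would be a fixed point for every $\lambda$. Every stable black hole with $\lambda>0$ would stall there, as envisaged in Ref. [2].

But $k(0,\lambda)=0$ means that a black hole at $a^*$ exchanges no net heat with an environment of any temperature. Eq. (8) rules this out. The time $\tau=C_J/G$ diverges through its numerator, whereas trapping needs its denominator to vanish.

For one perfect channel, $t_0\approx10^{79}$ s, so Eq. (18) permits no measurable focusing during a merger. A much stronger thermal coupling would not help. It would bring the population sooner into the regime of Eq. (15), where the DP is depleted.

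Nor can a descending ring-down path be assigned to the fixed-$J$ theory. Since $da=a\,(d\ln J-2\,d\ln M)$, a remnant whose mass and spin both decrease has $|d\ln J|>2|d\ln M|$. Its angular momentum is the faster variable.

These results concern quasi-stationary evolution, which is the domain of TFT. They do not solve the nonlinear ring-down, and they do not test the rule of Ref. [9]. They leave intact the usual explanation of the crowding, in which binaries of comparable masses and small spins bring similar orbital angular momenta to the plunge [21].

## 10 Conclusion

I have given the fluctuation theory of the Davies Point a dynamics. Critical slowing down does occur, with $\tau\propto R^{1/2}$, but it depletes the spins near $a^*$. For untuned environments, the late-time density vanishes as $R^{-1/2}$, and Eq. (15) shows that transients, slow drag and thermal noise cannot restore a pile-up. An exact master equation cuts off the divergent Gaussian mass fluctuations at relative size $S^{-1/3}$. Within semiclassical black hole thermodynamics, critical slowing down at the DP cannot account for the observed crowding of remnant spins.
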